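\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\LL}{{\mathbf L}}
\newcommand{\oh}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title[Calabi-Yau manifolds with many Fourier-Mukai partners]
{Calabi-Yau manifolds with many Fourier-Mukai partners:\\
an exponential lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a simply connected Calabi-Yau manifold with full holonomy can
have arbitrarily many pairwise non-birational Fourier-Mukai partners. In each
dimension $n\geq 4$ we construct $2^{\lfloor n/2\rfloor}$ such manifolds with
the same derived category. They lie in one deformation family, they are
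$\LL$-equivalent, and their transcendental lattices are Hodge isometric.
\end{abstract}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

A {\em strict Calabi-Yau $n$-fold}, $n\geq 3$, is a simply connected complex
projective manifold $X$ with trivial canonical bundle and $h^{p,0}(X)=0$ for
$0<p<n$. Its holonomy group is then $SU(n)$ \cite{Be}. A {\em Fourier-Mukai
partner} of $X$ is a projective manifold with the same bounded derived
category of coherent sheaves. Kawamata \cite{Ka} conjectured that birational
Calabi-Yau manifolds are always partners. One therefore wants to know how many
{\em birational classes} of partners $X$ can have.

For K3 surfaces the number of partners is finite but unbounded, by a theorem
of Oguiso \cite{Og}, and Hilbert schemes of points lead to non-birational
partners among hyperk\"ahler manifolds \cite{Ok,MMY}. For Calabi-Yau manifolds
the known examples are sporadic. In dimension three and Picard number one
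there are four known pairs of families: the Pfaffian-Grassmannian pair
\cite{BC}, the pair of Hosono and Takagi \cite{HT}, the intersections of two
Grassmannians in $\PP^9$ \cite{OR,BCP}, and the recent pair of Kapustka,
Rampazzo and Samal \cite{KRS}. Further threefolds come from fibrations in
curves of genus one \cite{C,I,KSS} and in abelian surfaces (see \cite{H}).
Each of these constructions produces a few partners. As far as we know, it has
been open whether the number of birational classes of partners of a strict
Calabi-Yau manifold is bounded by an absolute constant. We show that it can be
exponentially large in the dimension.

Let $\LL$ be the class of the affine line in the Grothendieck ring of complex
varieties. The {\em transcendental lattice} $T(X)$ is the smallest primitive
Hodge substructure of $H^n(X,\ZZ)/torsion$ whose complexification contains
$H^{n,0}(X)$, equipped with the intersection form.

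\begin{thm}
\label{one}
Let $n\geq 4$ and $N=2^{\lfloor n/2\rfloor}$. There are strict Calabi-Yau
$n$-folds $X_1,\ldots,X_N$ of Picard number $n$, all of them fibres of one
smooth projective family over a connected base, such that for $i\neq j$:
\begin{enumerate}
\item[i)] $D^b(X_i)\simeq D^b(X_j)$,
\item[ii)] $([X_i]-[X_j])\,\LL^4=0$,
\item[iii)] $T(X_i)$ and $T(X_j)$ are Hodge isometric,
\item[iv)] $X_i$ and $X_j$ are not birational.
\end{enumerate}
\end{thm}

The corresponding statement for $n=3$ and $N=2$, with Picard number one, is
the counterexample to the birational Torelli problem found by Ottem and
Rennemo \cite{OR} and by Borisov, C\u{a}ld\u{a}raru and Perry \cite{BCP}.

The equivalences come from Kuznetsov's homological projective duality for
$\Gr(2,5)$ \cite{Ku1,Ku2}. Its relative form was applied to Calabi-Yau
threefolds by Inoue \cite{I} and by Knapp, Scheidegger and Schimannek
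\cite{KSS}. The use of genus one fibrations to produce non-birational partners
goes back to C\u{a}ld\u{a}raru \cite{C}, and the use of their fibre products
to produce Calabi-Yau manifolds goes back to Schoen \cite{S}. The proof has
three steps:
\begin{enumerate}
\item[i)] A family of genus one curves of degree five has a dual family, with
the same derived category (Section~1). The base is arbitrary, so the factors
of a fibre product of such families can be dualized one at a time.
\item[ii)] Two pencils of hyperplanes on the quintic del Pezzo threefold
define such a family over $\PP^1\times\PP^1$, and its dual is of the same
kind. We place $\lfloor n/2\rfloor$ of these families on the edges of a cycle
or a path, with a copy of $\PP^1$ at each vertex. The fibre product is a
strict Calabi-Yau $n$-fold (Section~2).
\item[iii)] The effective cone of the fibre product determines the graph, and
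the base curves of the pencils then tell which edges have been dualized. This
separates the birational classes (Section~2).
\end{enumerate}

\section{Genus one fibrations of degree five}

We work over $\CC$. Projective spaces and bundles parametrize lines.

\smallskip

\noindent {\bf Dual families.} Let $W$ be a vector space of dimension $5$ and
put $\Lambda=\wedge^2W^{\vee}$. The Grassmannians
\[G=\Gr(2,W)\subset\PP(\Lambda^{\vee}),\qquad
G^{\vee}=\Gr(2,W^{\vee})\subset\PP(\Lambda)\]
have dimension $6$, degree $5$ and canonical sheaf $\oh(-5)$. The points of
$G^{\vee}$ are the skew forms of rank $2$ on $W$, and all other points of
$\PP(\Lambda)$ have rank $4$.

Let $Y$ be a smooth connected projective variety. Let
$\cL\subset\Lambda\otimes\oh_Y$ be a sub-bundle of rank $5$, with annihilator
$\cL^{\perp}\subset\Lambda^{\vee}\otimes\oh_Y$. We call
\begin{equation}
\label{dual}
X=(Y\times G)\cap\PP(\cL^{\perp}),\qquad
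X'=(Y\times G^{\vee})\cap\PP(\cL)
\end{equation}
{\em dual families} if both are smooth and all their fibres over $Y$ have
dimension one. The fibres are then connected curves of arithmetic genus one
and degree five.

We use two known results about dual families.

\smallskip

\noindent {\em Homological projective duality.} There is an equivalence
$D^b(X)\simeq D^b(X')$. Indeed, $G$ and $G^{\vee}$ are homologically
projectively dual, with Lefschetz decompositions of length $5$
\cite[\S 6.1]{Ku1}. Mutually orthogonal linear sections of codimension $5$ and
of the expected dimension therefore have equivalent derived categories. For
this theorem in families see \cite[\S 6]{Ku2} and \cite[Theorem 8.7]{P}.

\smallskip

\noindent {\em The generic fibres.} If $\Gamma$ and $\Gamma'$ are the generic
fibres of $X$ and $X'$, then $\Gamma'\simeq\Pic^2(\Gamma)$ as curves over
$\CC(Y)$ \cite[\S 2]{SZ}. Note that $\Pic^2(\Gamma)\simeq\Pic^3(\Gamma)$ by
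$D\mapsto H-D$, where $H$ is the hyperplane class.

\smallskip

\noindent {\bf Transcendental lattices.} The definition of $T(X)$ makes sense
for any projective $n$-fold with $h^{n,0}=1$. The rational Hodge structure
$T(X)_{\QQ}$ is simple and consists of primitive classes, so the intersection
form on it is non-degenerate.

Let $f\colon X\dashrightarrow X'$ be a dominant rational map between two such
$n$-folds. Resolve it by morphisms $p\colon\widetilde X\to X$ and
$q\colon\widetilde X\to X'$, with $p$ birational and $\widetilde X$ smooth.
Since $h^{n,0}(\widetilde X)=1$, we have $p^{\ast}T(X)_{\QQ}=q^{\ast}T(X')_{\QQ}$.
Hence $f^{\ast}=p_{\ast}q^{\ast}$ maps $T(X')$ into $T(X)$ and multiplies the
intersection form by $\deg f$.

\begin{thm}
\label{flip}
Let $X$ and $X'$ be dual families of dimension $n$. Then
$D^b(X)\simeq D^b(X')$ and $([X]-[X'])\LL^4=0$. If both have $h^{n,0}=1$, then
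$T(X)$ and $T(X')$ are Hodge isometric.
\end{thm}

\begin{proof}
The first assertion was recalled above.

{\em Grothendieck ring.} We use Borisov's double count \cite{Bo}; for the
relation over a field see \cite{SZ}. Let $M$ be the variety of triples
$(y,U,\omega)$ with $y\in Y$, $U\in G$, $\omega\in\PP(\cL_y)$ and
$\omega|_U=0$. It is a $\PP^4$-bundle over $X$ and a $\PP^3$-bundle over the
rest of $Y\times G$. As $[G]=(1+\LL^2)[\PP^4]$, we get
\begin{equation}
\label{count}
[M]=[Y](1+\LL^2)[\PP^3][\PP^4]+\LL^4[X].
\end{equation}
Now project to $\PP(\cL)$. Over any field a skew form is determined by its
rank up to a change of basis, so this projection is piecewise trivial over
$X'$ and over its complement. If $\omega$ has rank $4$, the isotropic planes
containing its kernel form a $\PP^3$, and the others form an
$\mathbf A^2$-bundle over a smooth quadric threefold. The fibre then has class
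$(1+\LL^2)[\PP^3]$. If $\omega$ has rank $2$, the non-isotropic planes are the
complements of its kernel, so the fibre has class
$[G]-\LL^6=(1+\LL^2)[\PP^3]+\LL^4$. Thus (\ref{count}) also holds with $X'$ in
place of $X$.

{\em Lattices.} Identify $\Gamma'$ with $\Pic^2(\Gamma)$. The maps
$x\mapsto 2x$ and $x\mapsto H-3x$ define rational maps
$f,g\colon X\dashrightarrow X'$ over $Y$, and $\deg f=4$. On the geometric
generic fibre they are multiplication by $2$ and by $-3$, up to translation.
Therefore $3f^{\ast}+2g^{\ast}$ kills $H^{n,0}(X')$, and so it kills the
simple Hodge structure $T(X')_{\QQ}$. It follows that
\[\tfrac12f^{\ast}=-f^{\ast}-g^{\ast}\]
is an integral Hodge isometric embedding of $T(X')$ into $T(X)$. By symmetry
there is one in the opposite direction. The two lattices then have the same
rank and discriminant, so both embeddings are onto.
\end{proof}

\noindent {\bf The quintic del Pezzo threefold.} Let $V\subset\PP^6$ be a
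smooth linear section of $G$ of dimension $3$. It has $\Pic V=\ZZ H$,
canonical class $-2H$ and topological Euler characteristic $4$. Its hyperplane
sections are integral, so any two independent linear forms cut out a connected
curve. These curves form a flat family over $\Gr(2,H^0(V,H))=\Gr(2,7)$.

\begin{lem}
\label{delpezzo}
\begin{enumerate}\item[]
\item[i)] A Lefschetz pencil of hyperplane sections of $V$ has $10$ singular
members.
\item[ii)] A Lefschetz pencil of hyperplane sections of a smooth surface
$S\in|H|$ has $12$ singular members, and they are integral.
\item[iii)] The non-integral curves form a closed subset of codimension at
least $2$ in $\Gr(2,7)$.
\end{enumerate}
\end{lem}

\begin{proof}
The surface $S$ is a quintic del Pezzo surface, of Euler characteristic $7$.
The number $\delta$ of singular members satisfies $4=2\cdot7-\delta$ in i) and
$7+5=\delta$ in ii). A singular member in ii) is a connected anticanonical
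curve with exactly one node. If it were $D_1+D_2$, adjunction would give
$1=D_1D_2=2-2p_a(D_1)$, which is absurd. Finally, the pencil in ii) is a line
in $\Gr(2,7)$ that avoids the non-integral curves, whereas a divisor in a
Grassmannian meets every line.
\end{proof}

\section{The fibre products}

Fix $n\geq4$ and put $k=\lfloor n/2\rfloor$. Consider the following connected
graph with $k$ edges and $n-k$ vertices: a cycle if $n$ is even, a path if $n$
is odd. For $n=4$ it consists of two vertices joined by two edges. A {\em
half-edge} is a pair $h=(e,v)$, with $v$ an end of the edge $e$. The other
half of $e$ is written $\bar h=(e,\bar v)$. Put $d_h=2$ if $v$ is an end of
the path, and $d_h=1$ otherwise. Then
\begin{equation}
\label{valence}
\sum_{h\text{ at }v}d_h=2\quad\text{for every vertex }v,
\end{equation}
and every edge has a half with $d_h=1$.

Let $B=\prod_v\PP^1_v$, with coordinates $(s_v:t_v)$ and hyperplane class
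$F_v$ on the factor $\PP^1_v$. A {\em datum} $\beta=(\beta_e)$ assigns to each
edge $e$, with halves $h$ and $\bar h$, a basis
\[\beta_e=(l_1,l_2,l_3;\ a_h,b_h;\ a_{\bar h},b_{\bar h};\ m_1,m_2,m_3)\]
of $\Lambda$. The data form an irreducible variety. We put
\begin{gather*}
V_e=G\cap\{l_1=l_2=l_3=0\},\qquad C_h=V_e\cap\{a_h=b_h=0\},\\
\ell_h=s_v^{d_h}a_h+t_v^{d_h}b_h,\qquad
Z_e=\{\ell_h=\ell_{\bar h}=0\}\subset\PP^1_v\times\PP^1_{\bar v}\times V_e.
\end{gather*}
Let $H_e$ be the hyperplane class of $V_e$, so that $\ell_h$ is a section of
$H_e+d_hF_v$. Our variety is
\[X(\beta)=\{\ell_h=0\text{ for all half-edges }h\}\subset B\times\prod_eV_e.\]
It is the fibre product over $B$ of the pull-backs of the families $Z_e$. Let
$\pi\colon X(\beta)\to B$ be the projection.

The family $Z_e$ is the first family of (\ref{dual}) for the bundle $\cL_e$
spanned by $l_1,l_2,l_3,\ell_h,\ell_{\bar h}$. In terms of the dual basis,
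$\cL_e^{\perp}$ is spanned by $m_1^{\ast},m_2^{\ast},m_3^{\ast}$, by
$s_v^{d_h}b_h^{\ast}-t_v^{d_h}a_h^{\ast}$, and by the same expression for
$\bar h$. Fix an isomorphism $W\simeq W^{\vee}$. Then the second family of
(\ref{dual}) is the family $Z_e$ of the basis
\[\beta_e^{\vee}=(m_1^{\ast},m_2^{\ast},m_3^{\ast};\ b_h^{\ast},-a_h^{\ast};\
b_{\bar h}^{\ast},-a_{\bar h}^{\ast};\ l_1^{\ast},l_2^{\ast},l_3^{\ast}).\]
The curve $C_h$ of this basis is
\begin{equation}
\label{basecurve}
G^{\vee}\cap\PP\langle l_1,l_2,l_3,a_{\bar h},b_{\bar h}\rangle .
\end{equation}

For a set $I$ of edges, let $\beta^I$ be obtained from $\beta$ by replacing
$\beta_e$ with $\beta_e^{\vee}$ for all $e\in I$. The map
$\beta\mapsto\beta^I$ is an automorphism of the variety of data. We write
$X_I=X(\beta^I)$, and mark the other objects attached to $\beta^I$ with a
superscript $I$. When $d_h=1$, we let $\Sigma_h\subset\PP^1_v$ be the set of
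parameters for which the surface $\{\ell_h=0\}\subset V_e$ is singular.

\begin{lem}
\label{general}
For general $\beta$, the following hold for all sets of edges $I$ and $J$.
\begin{enumerate}
\item[i)] Each $V_e^I$ is a smooth threefold. The pencils on it are Lefschetz
pencils, and their base curves $C_h^I$ and $C_{\bar h}^I$ are smooth and
disjoint. Any set of the equations $\ell_h^I$ defines a smooth subscheme of
$B\times\prod V_e^I$ of the expected codimension, and $\ell_h^I$ defines a
smooth curve in $\PP^1_v\times C_{\bar h}^I$.
\item[ii)] Each $Z_e^I$ has only finitely many non-integral fibres. For
$e\neq f$ there is a point of $B$ over which the fibre of $Z_e^I$ is an
integral curve with one node and the fibre of $Z_f^I$ is smooth.
\item[iii)] If $C_h^I\simeq C_g^J$, then $h$ and $g$ belong to the same edge
$e$. If moreover $g=h$, then $e$ lies in both or in neither of $I$ and $J$.
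\item[iv)] If $n=4$, no isomorphism $\PP^1_v\to\PP^1_{\bar v}$ maps
$\Sigma^I_{(e,v)}$ onto $\Sigma^J_{(e,\bar v)}$ for both edges $e$.
\end{enumerate}
\end{lem}

\begin{proof}
These are finitely many constructible conditions, so it suffices to see that
each holds on a dense set. In i) and ii) we may take $I=\emptyset$.

Part i) follows from Bertini's theorem, since the sections $\ell_h$ move in a
linear system without base points as $a_h$ and $b_h$ vary.

For ii), fix $V_e$. The map $\PP^1_v\times\PP^1_{\bar v}\to\Gr(2,7)$ given by
$\ell_h,\ell_{\bar h}$ is a general $GL_7$-translate of a fixed morphism. By
Kleiman's transversality theorem and Lemma~\ref{delpezzo} iii), there are
finitely many non-integral fibres. Over $\PP^1_v\times\{(1:0)\}$ we have a
general pencil on the surface $\{a_{\bar h}=0\}$, so Lemma~\ref{delpezzo} ii)
gives an integral fibre with one node. Fix a point of $B$ with this fibre. For
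general $\beta_f$, the fibre of $Z_f$ over that point is smooth.

For iii), the $j$-invariant of $C_h$ is a non-constant function of
$(a_h,b_h)$, by Lemma~\ref{delpezzo} ii). The curve (\ref{basecurve}) does not
depend on $(a_h,b_h)$, and the bases attached to different edges vary
independently. Both assertions follow.

For iv), fix the basis on one edge. The sets $\Sigma$ have $10$ elements, so
only finitely many isomorphisms satisfy the condition for that edge. Let $h$
be the half at $v$ of the other edge, and change $(a_h,b_h)$ by an element of
$GL_2$. This reparametrizes the pencil at $h$, both for the basis and for its
dual, and leaves the pencils at $\bar h$ unchanged. A general
reparametrization excludes the finitely many isomorphisms.
\end{proof}

From now on $\beta$ is general. In the next three lemmas $X$ is any of the
$X_I$, and we omit the superscript. The map $\pi$ is flat, and its fibres are
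products of $k$ connected curves. By Lemma~\ref{general} ii), they are integral
outside a subset of codimension $2$ in $B$.

\begin{lem}
\label{strict}
The variety $X$ is a strict Calabi-Yau $n$-fold.
\end{lem}

\begin{proof}
It is smooth of dimension $(n-k)+3k-2k=n$. By (\ref{valence}), the classes of
the equations add up to $2\sum H_e+2\sum F_v$, which is the anticanonical
class of $B\times\prod V_e$. So the canonical bundle of $X$ is trivial.

{\em Holomorphic forms.} The terms of the Koszul resolution of $\oh_X$ are
sums of the line bundles
\[\oh\Bigl(-\sum_{h=(e,v)\in A}(H_e+d_hF_v)\Bigr),\]
where $A$ is a set of half-edges. The bundles $\oh_{V_e}(-1)$ and
$\oh_{\PP^1}(-1)$ have no cohomology. Hence the summand for $A$ has no
cohomology unless $A$ contains both or neither of the halves of each edge, and
all or none of the half-edges at each vertex. As the graph is connected, $A$
is then empty or everything. These two summands are the structure sheaf and
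the canonical sheaf of $B\times\prod V_e$. They give $h^0(\oh_X)=h^n(\oh_X)=1$,
and $h^p(\oh_X)=0$ for all other $p$.

{\em Fundamental group.} We use \cite[Lemma 1.5]{N}: if a morphism of smooth
connected varieties has connected general fibre, and outside codimension $2$
every fibre has a smooth point, then the fundamental groups of the general
fibre, the source and the target form a right exact sequence. Thus $\pi_1(X)$
is generated by the fundamental groups of the factors of a general fibre
$\pi^{-1}(y)=\prod_e\Gamma_{e,y}$.

Fix an edge $e$ and a half $h=(e,v)$ with $d_h=1$. Let $g=(f,v)$ be the other
half-edge at $v$. Choose a point of $\Gamma_{f,y}$ that lies on the base curve
$C_g$, and arbitrary points on the factors other than $e$ and $f$. Now let the
$v$-coordinate of $y$ vary, keeping the others fixed. The chosen points stay
on their fibres. We obtain a surface in $X$ which contains
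$\Gamma_{e,y}\times\{\text{point}\}$, and which is the blow-up of the smooth
del Pezzo surface $V_e\cap\{\ell_{\bar h}(y)=0\}$ in its five points on $C_h$.
This surface is simply connected, so $\pi_1(\Gamma_{e,y})$ has trivial image
in $\pi_1(X)$.
\end{proof}

\begin{lem}
\label{picard}
The classes $F_v$ and $H_e$ form a basis of $\Pic(X)_{\QQ}$.
\end{lem}

\begin{proof}
They are independent, as one sees by restricting first to a fibre of $\pi$.

Consider one edge $e$, and name its halves so that $d_{\bar h}=1$. The smooth
ample threefold $\{\ell_h=0\}\subset\PP^1_v\times V_e$ has Picard group of
rank $2$, by the Lefschetz theorem. The variety $Z_e$ is its blow-up along the
curve $\{\ell_h=0\}\subset\PP^1_v\times C_{\bar h}$. This curve is smooth, and
it is connected because it is ample in that surface. So $\Pic(Z_e)_{\QQ}$ has
dimension $3$, with basis $H_e,F_v,F_{\bar v}$.

Let $\Gamma_e$ be the generic fibre of $Z_e$, a curve over
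$K_e=\CC(\PP^1_v\times\PP^1_{\bar v})$, and let $J_e$ be its Jacobian. We have
just seen that $\Pic(\Gamma_e)_{\QQ}=\QQ H_e$. Every element of $J_e(K_e)$ has
a multiple which comes from $\Pic(\Gamma_e)$, so $J_e(K_e)$ is torsion. The
field $K=\CC(B)$ is purely transcendental over $K_e$. Hence $J_e(K)=J_e(K_e)$
is torsion too.

For $e\neq f$, the curves $J_e$ and $J_f$ are not isogenous over $\overline K$.
Otherwise the modular equation would make $j(J_e)$ integral over $\CC[j(J_f)]$.
But at the point of $B$ given by Lemma~\ref{general} ii), the function $j(J_f)$
is regular and $j(J_e)$ is not. It follows that
\[\Pic(X_{\overline K})=\bigoplus_e\Pic(\Gamma_{e,\overline K}).\]
Taking Galois invariants, we find that $\Pic(X_K)_{\QQ}$ is spanned by the
$H_e$.

It remains to consider a prime divisor $D\subset X$ that does not dominate $B$.
By flatness, $\pi(D)$ is a divisor and every component of $\pi^{-1}(\pi(D))$
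dominates it. The general fibre over $\pi(D)$ is integral, so $D$ is the
pull-back of $\pi(D)$. Its class lies in the span of the $F_v$.
\end{proof}

For a half-edge $h=(e,v)$, the equation $\ell_h=0$ shows that on $X$ we have
\[a_h=t_v^{d_h}\varepsilon_h,\qquad b_h=-s_v^{d_h}\varepsilon_h\]
for a unique section $\varepsilon_h$ of $H_e-d_hF_v$. Let $E_h$ be its divisor.
The support of $E_h$ is the preimage of $C_h$ under $X\to V_e$. For each edge
we have the relation
\begin{equation}
\label{relation}
E_h+d_hF_v=E_{\bar h}+d_{\bar h}F_{\bar v}
\end{equation}
in $\Pic X$, both sides being equal to $H_e$.

\begin{lem}
\label{cone}
The cone of effective classes in $\Pic(X)_{\QQ}$ is spanned by the $F_v$ and
the $E_h$, and each of them spans an extremal ray. Their Iitaka dimensions are
$\kappa(F_v)=1$ and $\kappa(E_h)=0$. The relations (\ref{relation}) form a
basis of the linear relations among these classes.
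\end{lem}

\begin{proof}
Since $C_h\cap C_{\bar h}=\emptyset$, the sections $\varepsilon_h$ and
$\varepsilon_{\bar h}$ have no common zero. They define a morphism from $X$ to
the $\PP^1$-bundle $\PP(\oh(-d_hF_v)\oplus\oh(-d_{\bar h}F_{\bar v}))$ over $B$,
under which $\oh(1)$ pulls back to $H_e$. Let $P$ be the fibre product of these
$k$ bundles, and $\psi\colon X\to P$ the resulting morphism. It is finite,
because $\sum H_e$ is $\pi$-ample, and it is onto, because $\dim P=n$. By
Lemma~\ref{picard}, it induces an isomorphism
$\Pic(P)_{\QQ}\to\Pic(X)_{\QQ}$. Pull-back by a finite surjective morphism
preserves Iitaka dimension, and in particular $\QQ$-effectivity. So we may
compute on $P$.

The variety $P$ is toric, with homogeneous coordinates $s_v,t_v,\varepsilon_h$.
Its effective cone is spanned by their classes $F_v$ and $E_h$. Suppose that
$E_h$ is written as a non-negative combination of these classes. Comparing the
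coefficients of the classes $H$, we see that among the classes $E$ only $E_h$
and $E_{\bar h}$ can occur, with coefficients adding up to $1$. Comparing the
coefficients of $F_v$, we see that the coefficient of $E_h$ is at least $1$.
So the combination is $E_h$ itself. Thus $E_h$ is extremal, and
$\varepsilon_h^m$ is the only monomial of class $mE_h$, which gives
$\kappa(E_h)=0$. In the same way, a non-negative combination equal to $F_v$
involves no class $E$ and is $F_v$ itself. So $F_v$ is extremal and
$\kappa(F_v)=1$.

Finally, there are $n+k$ classes, they span a space of dimension $n$, and the
$k$ relations (\ref{relation}) are independent.
\end{proof}

\begin{lem}
\label{nonbirational}
If $X_I$ and $X_J$ are birational, then $I=J$.
\end{lem}

\begin{proof}
Let $\varphi\colon X_I\dashrightarrow X_J$ be birational. The canonical bundles
are trivial, so $\varphi$ is an isomorphism in codimension one. It induces an
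isomorphism $\varphi_{\ast}$ of Picard groups which identifies the spaces of
sections.

{\em The graph.} By Lemma~\ref{cone}, there are permutations of the vertices
and of the half-edges, both written $\sigma$, such that $\varphi_{\ast}F_v$ is
a positive multiple of $F_{\sigma v}$ and $\varphi_{\ast}E_h$ is a positive
multiple of $E_{\sigma h}$. Apply $\varphi_{\ast}$ to the relation
(\ref{relation}) of an edge $e$. The result involves exactly two of the classes
$E$, so it is a multiple of the relation of a single edge $\sigma e$. Comparing
the two sides, we find that $\sigma h=(\sigma e,\sigma v)$ and that
$\varphi_{\ast}H_e$ is a positive multiple of $H_{\sigma e}$. Thus $\sigma$ is
an automorphism of the graph. In particular $d_{\sigma h}=d_h$.

{\em The base curves.} Let $X_I\to\widetilde V_e^I\to V_e^I$ be the Stein
factorization. Its first map is defined by the large multiples of $H_e$, so
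$\varphi$ induces an isomorphism
$\widetilde V_e^I\simeq\widetilde V_{\sigma e}^J$. As $\kappa(E_h)=0$, the map
$\varphi$ takes the support of $E_h$ to that of $E_{\sigma h}$. Hence this
isomorphism matches the preimages of $C_h^I$ and $C_{\sigma h}^J$.

Suppose that $d_{\bar h}=1$, and let $x\in C_h^I$. The equation
$\ell_h(x)=0$ holds identically, and $\ell_{\bar h}(x)=0$ determines a single
point of $\PP^1_{\bar v}$. So the fibre of $X_I\to V_e^I$ over $x$ is a family
of products of connected curves over the product of the remaining factors of
$B$, and it is connected. The reduced preimage of $C_h^I$ in
$\widetilde V_e^I$ therefore maps bijectively, hence isomorphically, onto the
smooth curve $C_h^I$. The same holds on $X_J$, and we conclude that
\begin{equation}
\label{match}
C_h^I\simeq C_{\sigma h}^J\quad\text{whenever }d_{\bar h}=1.
\end{equation}
Every edge has such a half. By Lemma~\ref{general} iii), $\sigma$ fixes every
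edge.

{\em The vertices.} If $n\geq5$, a vertex lying on two edges is their only
common vertex, so it is fixed by $\sigma$. Every edge has such a vertex, and
$\sigma$ is the identity.

Let $n=4$, and suppose that $\sigma$ exchanges the vertices $v$ and $\bar v$.
The projections to the factors of $B$ have connected fibres, so they are
defined by the multiples of the classes $F$. Thus $\varphi$ induces an
isomorphism $\alpha\colon\PP^1_v\to\PP^1_{\bar v}$, and it takes the fibre over
$z\in\PP^1_v$ to the fibre over $\alpha(z)$. All $d_h$ equal $1$, so the general
fibre of $X\to V_e$ is a connected curve and $\widetilde V_e=V_e$. The image in
$V_e^I$ of the fibre over $z$ is the member with parameter $z$ of the pencil at
$(e,v)$. The isomorphism $V_e^I\simeq V_e^J$ takes it to the member with
parameter $\alpha(z)$ of the pencil at $(e,\bar v)$. Hence $\alpha$ maps
$\Sigma^I_{(e,v)}$ onto $\Sigma^J_{(e,\bar v)}$ for both edges, contrary to
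Lemma~\ref{general} iv).

So $\sigma$ is the identity in all cases. Now (\ref{match}) and
Lemma~\ref{general} iii) show that every edge lies in both or in neither of $I$
and $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Take the $2^k$ varieties $X_I$. By Lemmas~\ref{strict} and \ref{picard}, they
are strict Calabi-Yau $n$-folds of Picard number $n$. The data for which
$X(\beta)$ is smooth of dimension $n$ form an open subset of an irreducible
variety. Over this subset the $X(\beta)$ form a smooth projective family, and
it contains all the $X_I$. Assertion iv) is Lemma~\ref{nonbirational}.

The relations in i), ii) and iii) are transitive, so it suffices to compare
$X_I$ with $X_{I\cup\{e\}}$ for $e\notin I$. Let $Y$ be the fibre product over
$B$ of the pull-backs of the $Z_f^I$ with $f\neq e$. It is connected, and it is
smooth by Lemma~\ref{general} i). The varieties $X_I$ and $X_{I\cup\{e\}}$ are
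the dual families over $Y$ defined by the pull-back of $\cL_e$, so
Theorem~\ref{flip} applies.
\end{proof}

\noindent {\em Remark.} Assertion iii) concerns $T(X)$, and we make no claim
about the whole lattice $H^n(X,\ZZ)$. The theorem also leaves open whether the
number of birational classes of partners is bounded in each fixed dimension
$n$. It shows that such a bound would be at least $2^{\lfloor n/2\rfloor}$.

\end{document}
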